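# Min-Max Regret Vehicle Routing Is Polynomially Hard to Approximate, with Tight Exponents for Layered Instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *min-max regret vehicle-routing problem* ($k$RVRP), $k$ vehicles leave a depot and must visit all clients of a symmetric metric on $n$ nodes. The regret of a client is its arrival time minus its distance from the depot, and the goal is to minimize the largest regret. Friggstad and Swamy gave an $O(k^2)$-approximation. Whether a polynomial dependence on $k$ is necessary has remained open.

Our main result is that it is necessary. For every $\epsilon>0$, $k$RVRP cannot be approximated within $k^{1/3-\epsilon}$ or $n^{1/5-\epsilon}$ unless NP = ZPP, nor within $k^{1/11-\epsilon}$ unless P = NP. Polynomial hardness persists when the algorithm may use $k^{1-\delta}$ extra vehicles, for any fixed $\delta>0$.

The hard instances are *layered*, and form the *multi-level bottleneck assignment problem*. For this class we show that the exponents $1/3$ and $1/5$ are optimal. The configuration LP has integrality gap $\tilde O(k^{1/3})$ on layered instances, and estimates the optimal value within $\tilde O(n^{1/5})$. The proof follows the Gaussian measure of the convex hull of all partial solutions. For instances with $h+1$ layers we also give an $O(\sqrt{h\log k})$-approximation algorithm, whose exponent is optimal unless P = NP.

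## 1 Introduction

A client on a shared route measures the service against the direct trip from the depot. The difference, called the client's *regret*, is a standard objective in school-bus routing [SBL05, BGKS13]. It gives rise to two problems.

In *regret-bounded vehicle routing* (RVRP), the regret is capped and the number of vehicles is minimized. Friggstad and Swamy [FS14] showed that this problem has a constant-factor approximation.

In $k$RVRP, the fleet is fixed and the regret is minimized. We are given a metric $c$ on $\{r\}\cup V$ and an integer $k$. A path $P$ from the root $r$ to a node $v$ has regret $c(P)-c_{rv}$. We seek $k$ rooted paths covering $V$ whose maximum regret is as small as possible. This problem has a constant-factor approximation on trees [BGKS13]. For general metrics, the $O(k^2)$-approximation of [FS14] is, to our knowledge, still the best known.

The same paper shows that the configuration LP for $k$RVRP has integrality gap $\Omega(k)$. That is an obstacle for one relaxation, and it leaves open whether another method achieves a polylogarithmic ratio.

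**Our results.** We show that no polylogarithmic ratio is possible. Unless NP = ZPP, the optimal value of $k$RVRP cannot be approximated within $k^{1/3-\epsilon}$ or $n^{1/5-\epsilon}$, and unless P = NP it cannot be approximated within $k^{1/11-\epsilon}$ (Theorem 3.1). The reduction is elementary and does not use the PCP theorem. It extends to algorithms that use extra vehicles (Theorem 5.1).

The reduction produces *layered* instances. These have $h+1$ layers of exactly $k$ clients each, and a solution amounts to a perfect matching between every two consecutive layers. This special case is known as *multi-level bottleneck assignment* (MBA). We determine its approximability exponent in each of the three parameters $k$, $h$ and $n$.

| Parameter | Hardness | Upper bound for layered instances |
|---|---|---|
| vehicles $k$ | $k^{1/3-\epsilon}$, unless NP = ZPP | $\tilde O(k^{1/3})$, for the optimal value |
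| layers $h$ | $h^{1/2-\epsilon}$, unless P = NP | $O(\sqrt{h\log k})$, with a solution |
| nodes $n$ | $n^{1/5-\epsilon}$, unless NP = ZPP | $O(n^{1/5}\log n)$, for the optimal value |

*Table 1: Summary of results. The lower bounds already apply to estimating the optimal value. The notation $\tilde O$ hides powers of $\log n$.*

These results have two limits. The upper bounds are for layered instances only, so for general metrics the best ratio lies between $k^{1/3-\epsilon}$ and $O(k^2)$. Also, the $\tilde O(k^{1/3})$ bound is non-constructive: it yields a polynomial-time estimate of the optimal value, but not the routes.

**Our techniques.** Think of a solution as moving $k$ tokens through the layers. A natural plan for a reduction is a trap that keeps charging one token and opens only if a formula is satisfiable. This plan fails. The matchings are chosen independently, so any single token can be steered along any path whose arcs lie in perfect matchings.

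We therefore trap more tokens than a solution can steer. Tokens travel on a ring, each with its own velocity. In every round the solution chooses an assignment to $N$ variables, and this one choice acts on all tokens.

- A satisfying assignment preserves every velocity. Each token then crosses a toll zone in $O(W)$ rounds, where $W$ is a parameter.
- Any other choice randomizes the velocities. The tokens then diffuse, and need about $W^2$ rounds to leave the zone.

A solution is described by $O(NW^2)$ bits. If the zone holds a large constant times as many tokens, a union bound shows that every solution leaves some token inside. The ring must be about $W$ times longer than the zone in order to supply fresh tokens. So the gap is $\Theta(W)$, with $k=\Theta(NW^3)$ and $h=\Theta(NW^2)$.

For the upper bounds, we give each token a weight that grows exponentially with its cost. A fractional solution certifies that heavy tokens cannot collect much cost unless the weights vary along the fractional paths. The task is to turn this variation into progress. Averaging over random matchings lowers a Euclidean potential by the *square* of the variation in each step, and this gives the $O(\sqrt{h\log k})$ bound.

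To remove the polynomial dependence on $h$, we need progress that is *linear* in the variation. We obtain it from the convex hull of all reachable weight vectors. If a matching carries the barycenter of the old hull to a point at a small distance $d$ from the barycenter of the new hull, then the new hull must have gained roughly a $d$ fraction of Gaussian measure.

**Related work.** The constant for RVRP was improved in [FS17], and is now 4 [ZX26]. Christalla and Traub [CT26] give a 23-approximation for asymmetric RVRP. They also give an $O(k)$-approximation for covering an asymmetric metric by $k$ paths of minimum total cost, which yields $O(k^2)$ for asymmetric $k$RVRP.

MBA was introduced by Carraresi and Gallo [CG84] for rostering bus drivers. Dokka, Kouvela and Spieksma [DKS12] showed that the best ratio for three layers is 2. The closest earlier work is by Dokka and Goerigk [DG19], who rule out ratios below $u+1$ for $3u$ layers, for every fixed $u$. Their instances have size exponential in $u$, so their gap is $O(\log k)$. Together with Lemma 2.1 below, their theorem already excludes constant factors for $k$RVRP; we have not seen this connection recorded. We borrow their device of forcing many gadgets to make the same choice through a long alternating cycle.

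Our masking of inconsistent choices is in the spirit of Kilian's randomization of branching programs [Kil88]. The derandomization uses the small-bias construction of Alon, Goldreich, Håstad and Peralta [AGHP92]. Proving existence by following the Gaussian measure of a sequence of convex sets goes back to Banaszczyk [Ban98], although our sets and our measure of progress are different.

## 2 Preliminaries

A *layered instance* is a digraph with layers $V_0,\dots,V_h$, where $h\ge1$ and each layer has $k\ge2$ nodes. For each *step* $t=1,\dots,h$, it has a set $E_t$ of arcs from $V_{t-1}$ to $V_t$ that contains a perfect matching. Each arc $e$ has a nonnegative integer cost $w_e$. MBA is usually stated with node costs, which can be charged to the incoming arcs.

A *routing* chooses a perfect matching $M_t\subseteq E_t$ for every $t$. These matchings form $k$ disjoint *full paths*, that is, paths from $V_0$ to $V_h$. We view each of them as the trajectory of a *token*. The *value* of a routing is the largest cost of one of its paths, and $\mathrm{OPT}$ is the least value of a routing.

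Layered instances embed into $k$RVRP without loss. The parameter $s$ below is $0$ except in Section 5.

**Lemma 2.1.** *Given a layered instance and an integer $s\ge0$, one can construct a $k$RVRP instance with $k'=(s+1)k$ vehicles and $k'(h+1)+1$ nodes whose optimal value is $\mathrm{OPT}$. Moreover, every cover by at most $k'+s$ rooted paths has maximum regret at least $\mathrm{OPT}$. The construction takes time polynomial in $s$ and the input size.*

**Proof.** Let $\Lambda=1+\sum_ew_e$. Take $s+1$ disjoint copies of the layered instance and a new node $r$. Set $\varphi(r)=0$, and $\varphi(v)=(t+1)\Lambda$ for $v$ in a copy of $V_t$. Join $r$ to each $v$ by an edge of length $\varphi(v)$. Replace each arc $uv$ by an undirected edge of length $\Lambda+w_{uv}$. Let $c$ be the shortest-path metric.

Define the *excess* of traversing an edge from $u$ to $v$ as its length plus $\varphi(u)-\varphi(v)$. The excess is $0$ when leaving $r$, is $w_{uv}$ when following an arc, and is at least $2\Lambda$ otherwise. Hence $c_{rv}=\varphi(v)$. The regret of a rooted path is therefore the total excess of the walk obtained by expanding its edges into shortest paths. Using an optimal routing in every copy gives maximum regret at most $\mathrm{OPT}$.

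Now suppose that at most $k'+s$ paths cover all nodes, each with regret less than $\mathrm{OPT}<\Lambda$. Each expanded walk leaves $r$ and then follows arcs within one copy, so it meets each layer at most once. Thus every copy needs at least $k$ walks, and some copy receives exactly $k$. These $k$ walks must be disjoint and must meet every layer. They form a routing of value less than $\mathrm{OPT}$, a contradiction. ∎

## 3 Polynomial hardness of approximation for $k$RVRP

**Theorem 3.1.** *Fix $\epsilon>0$.*

1. *Unless NP = ZPP, no polynomial-time algorithm approximates the optimal value of $k$RVRP within $k^{1/3-\epsilon}$, or within $n^{1/5-\epsilon}$.*
2. *Unless P = NP, no such algorithm achieves $k^{1/11-\epsilon}$.*

*Both statements hold for layered instances with $0/1$ node costs. For these instances, the factor in statement 2 may be replaced by $h^{1/2-\epsilon}$, even when $k\le h^6$.*

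We reduce from the following problem: given $A\in\mathbb F_3^{N\times N}$ and $b\in\mathbb F_3^N$, decide whether $Ax=b$ has a solution $x\in\{0,1\}^N$. If it does, we call the system *solvable*. The problem is NP-complete by reduction from monotone 1-in-3 SAT [Sch78], since three bits sum to $1$ modulo $3$ exactly when one of them is $1$. Zero rows and columns make the matrix square. We write $A_j$ for the $j$th column.

The construction has two parameters: a multiple $W\ge12$ of $4$, and an integer $J\ge1$. We first use $J=1$ with random tables. Section 3.1 replaces the randomness by a larger $J$. Put
$$T=W^2/8,\qquad D=18NW,\qquad \ell=8DT,$$
and note that $T>W$. Define the velocities $\mu:\mathbb F_3\to\mathbb Z$ by $\mu(0)=\mu(1)=1$ and $\mu(2)=-2$. For uniform $\omega$, the variable $\mu(\omega)$ has mean $0$ and second moment $2$.

---

**Construction 1.**

**C1. States.** A *site* is an element of the ring $\mathbb Z_{J\ell}$. The multiples of $\ell$ are *centers*, and a *toll site* is a site within distance $3DW$ of a center. A *state* is a pair $(p,\omega)$ of a site $p$ and a *register* $\omega\in\mathbb F_3$. Every layer is a copy of the set of states, so $k=3J\ell=54JNW^3$.

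**C2. Tables.** For $t\in[T]$, $j\in[N]$ and each site $p$, there are entries $y_t(p)\in\mathbb F_3^N$ and $\xi_{t,j}(p)\in\mathbb F_3$. The entries at sites other than $p^*=\ell/2$ are specified later. Those at $p^*$ are then set so that $\sum_py_t(p)=0$ and $\sum_p\xi_{t,j}(p)=1$.

**C3. Permutations.** Define the following permutations of the states:
$$
\begin{aligned}
\alpha_{t,j}(p,\omega)&=\bigl(p+1,\ \omega+\xi_{t,j}(p)+\langle y_t(p),A_j\rangle\bigr),\\
\beta_{t,j}(p,\omega)&=\bigl(p+1,\ \omega+\xi_{t,j}(p)\bigr),\\
\sigma_t(p,\omega)&=\bigl(p+D\mu(\omega'),\ \omega'\bigr),\quad\text{where }\omega'=\omega-\langle y_t(p),b\rangle .
\end{aligned}
$$

**C4. Arcs.** An *optional step* for a permutation $\pi$ has the zero-cost arcs $z\to z$ and $z\to\pi(z)$ for every state $z$. Round $t$ consists of optional steps for
$$\alpha_{t,1},\ \beta_{t,1}^{-1},\ \dots,\ \alpha_{t,N},\ \beta_{t,N}^{-1},$$
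followed by one step whose only arcs are $z\to\sigma_t(z)$. An arc of this last step costs $1$ if its head is at a toll site, and $0$ otherwise. The instance consists of rounds $1,\dots,T$, so $h=(2N+1)T$.

---

**Analysis.** By C2, applying $\alpha_{t,j}$ or $\beta_{t,j}$ exactly $J\ell$ times returns a token to its site and adds $1$ to its register. Each of these permutations is therefore a single $k$-cycle. So the arcs of an optional step form one cycle of length $2k$, which has exactly two perfect matchings. The permutation is applied either to all tokens or to none. Routings thus correspond to *choice sequences* in $\{0,1\}^{2NT}$, whatever the tables are.

**Lemma 3.2.** *Fix the choices in round $t$. There is an integer $d_t$ with $|d_t|\le N$ such that the round maps every state $(p,\omega)$ to*
$$\bigl(p+d_t+D\mu(\omega'),\ \omega'\bigr),\qquad\text{where }\omega'=\omega+\eta_t(p).$$
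*Here $\eta_t(p)$ is a linear form in the round-$t$ entries at the sites $p-N,\dots,p+N$, and its coefficients do not depend on $p$. One of the following holds.*

- *(a) $d_t=0$ and $\eta_t(p)=\langle y_t(p),Ax-b\rangle$ for some $x\in\{0,1\}^N$. Every $x$ arises from some choices.*
- *(b) For some $j$ and some $|e|\le N$, the form $\eta_t(p)$ equals $\pm\xi_{t,j}(p+e)$ plus terms that do not involve the table $\xi_{t,j}$.*

**Proof.** The two steps with index $j$ act on $(p,\omega)$ as follows.

| Permutations applied | Resulting state |
|---|---|
| neither | $(p,\ \omega)$ |
| both | $(p,\ \omega+\langle y_t(p),A_j\rangle)$ |
| only $\alpha_{t,j}$ | $(p+1,\ \omega+\xi_{t,j}(p)+\langle y_t(p),A_j\rangle)$ |
| only $\beta_{t,j}^{-1}$ | $(p-1,\ \omega-\xi_{t,j}(p-1))$ |

In each case the change of site is the same for all tokens. Composing these maps and $\sigma_t$ gives the stated form. If every $j$ is in one of the first two cases, then (a) holds, with $x_j=1$ when both permutations are applied. Otherwise (b) holds, because no other step reads $\xi_{t,j}$. ∎

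**Lemma 3.3.** *If the system is solvable, then $\mathrm{OPT}\le7W$ for every choice of tables.*

**Proof.** Use a solution $x$ in every round. Then $d_t=0$ and $\eta_t\equiv0$. Each token moves in a fixed direction by $D$ or $2D$ per round, and travels at most $2DT$ in total. The toll zones have length $6DW$, and the gaps between them have length $8DT-6DW>2DT$. So a token passes through a toll zone at most once, and pays at most $6W+1$. ∎

For a token, let $\omega_t$ be its register after round $t$, and let $S_t=\sum_{\tau\le t}\mu(\omega_\tau)$. By Lemma 3.2, its displacement after round $t$ is $\sum_{\tau\le t}d_\tau+DS_t$. Since $NT\le DW$, we obtain the following.

> $(*)$ A token that starts within distance $DW$ of a center is at a toll site after round $t$ whenever $|S_t|\le W$.

**Lemma 3.4.** *Let $J=1$, and choose the entries at all sites $p\ne p^*$ independently and uniformly. If the system is not solvable, then $\mathrm{OPT}\ge T$ with probability at least $2/3$.*

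**Proof.** Fix a choice sequence. We follow the $m=2DW+1$ tokens that start in the states $(p,0)$ with $|p|\le DW$. Call such a token *alive* in round $t$ if $|S_\tau|\le W$ for all $\tau<t$. By $(*)$, an alive token begins the round at a toll site, and hence at distance more than $N$ from $p^*$.

Condition on the tables of all rounds before $t$. The values $\eta_t(p)$ at toll sites are then independent and uniform. In case (a) of Lemma 3.2, this holds because $Ax-b\ne0$. In case (b), it holds even after fixing all round-$t$ tables other than $\xi_{t,j}$.

Using a superscript to index the followed tokens, define
$$X=\sum_{t=1}^T\ \sum_{i\text{ alive in round }t}2S^i_{t-1}\,\mu(\omega^i_t).$$
Group the terms of round $t$ by the site at which the token begins the round. There are at most $m$ groups, each with at most three tokens. Given the earlier rounds, the group sums are independent, have mean zero, and are at most $12W$ in absolute value. Hoeffding's lemma, applied round by round, gives $\mathbb E\,e^{\lambda X}\le\exp(72\lambda^2W^2mT)$ for all $\lambda$. Therefore
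$$\Pr\bigl[X\ge mW^2/2\bigr]\le\exp\Bigl(-\frac{mW^2}{1152\,T}\Bigr)=e^{-m/144}\le e^{-2NT}.$$

Suppose that every followed token has $|S_t|>W$ for some $t\le T$. For each token, sum the inequality $S_t^2-S_{t-1}^2\le2S_{t-1}\mu(\omega_t)+4$ up to the first such $t$. Adding over the tokens gives $X>m(W^2-4T)=mW^2/2$. So, except with probability $e^{-2NT}$, some token has $|S_t|\le W$ throughout. By $(*)$, this token pays $T$.

There are $4^{NT}$ choice sequences, and $(4/e^2)^{NT}<1/3$. A union bound completes the proof. ∎

### 3.1 A deterministic choice of tables

**Lemma 3.5.** *In time polynomial in $N$ and $W$, one can choose $J=O(N^2W^8)$ and tables such that $\mathrm{OPT}\ge T/2$ whenever the system is not solvable.*

**Proof.** The entries at one site form a vector in $\mathbb F_3^{2NT}$. Let $Q$ be the least power of $3$ with $Q\ge2NT^2$. Set $J=Q^2$, and index the centers by the pairs $(a,z)\in\mathbb F_Q^2$. Following [AGHP92], give every site at distance less than $\ell/2$ from the center $(a,z)$ the vector
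$$Y^{a,z}=\bigl(\mathrm{Tr}(za^i)\bigr)_{i=0}^{2NT-1},$$
where $\mathrm{Tr}:\mathbb F_Q\to\mathbb F_3$ is the trace. The remaining sites other than $p^*$ get the zero vector.

Fix a choice sequence. Consider the token that starts at a uniformly random center $(a,z)$ with a uniformly random register. It reads entries only within distance $(N+2D)T+N<\ell/2$ of this center. By Lemma 3.2, its register therefore increases by $\langle Y^{a,z},v_t\rangle$ in round $t$. Here $v_t$ is supported on the coordinates of round $t$ and does not depend on the token. It is nonzero in both cases of that lemma.

For $t<t'$, the vector $v=v_{t+1}+\dots+v_{t'}$ is nonzero, because the summands have disjoint supports. Reading $v$ as the coefficient vector of a polynomial, we have
$$\omega_{t'}-\omega_t=\mathrm{Tr}\bigl(z\,v(a)\bigr).$$
The register $\omega_t$ is uniform and independent of $(a,z)$. So for any $a$ with $v(a)\ne0$, the pair $(\omega_t,\omega_{t'})$ is uniform on $\mathbb F_3^2$. If $v(a)=0$, then $\omega_{t'}=\omega_t$, and this happens with probability at most $2NT/Q\le1/T$. Thus $\mathbb E[\mu(\omega_t)\mu(\omega_{t'})]\le2/T$, and
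$$\mathbb E\,S_t^2\le2t+2t^2/T\le4T=W^2/2 .$$
By Markov's inequality and $(*)$, the token pays in each round with probability at least $1/2$. Hence some token pays at least $T/2$. ∎

**Proof of Theorem 3.1.** Assume that $N$ is large, and take $W=4N^C$ for a large constant $C=C(\epsilon)$. By Lemmas 3.3–3.5, the ratio between the optimal values in the two cases is at least $T/(14W)=W/112$. Lemma 2.1 transfers this gap to $k$RVRP.

With random tables, $k=O(NW^3)$ and $n=O(N^2W^5)$, so the gap exceeds both $k^{1/3-\epsilon}$ and $n^{1/5-\epsilon}$. The reduction never errs on solvable systems. An approximation algorithm would therefore give NP $\subseteq$ coRP, which implies NP = ZPP.

With deterministic tables, $k=O(N^3W^{11})$ and $h=\Theta(NW^2)$. So $k\le h^6$, and the gap exceeds both $k^{1/11-\epsilon}$ and $h^{1/2-\epsilon}$. ∎

## 4 Matching LP-based guarantees for layered instances

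For a bound $R$, consider the following feasibility problem, with one variable for each full path $P$ of cost $w(P)\le R$. It is the configuration LP of [FS14], specialized to layered instances.
$$\sum_{P\ni v}x_P=1\quad\text{for every node }v,\qquad x\ge0.\tag{LP$_R$}$$
We prove the next lemma in Section 6.

**Lemma 4.1.** *In polynomial time, one can compute a number $\hat R\le\mathrm{OPT}$ and a solution to $(\mathrm{LP}_{2\hat R})$.*

**Theorem 4.2.** *Given a solution to $(\mathrm{LP}_R)$, one can compute a routing of value $O(\sqrt{h\log k})\cdot R$ in deterministic polynomial time.*

**Theorem 4.3.** *If $(\mathrm{LP}_R)$ is feasible, then $\mathrm{OPT}=O\bigl(k^{1/3}\log k\cdot\log^{1/3}(h+1)\bigr)\cdot R$.*

Since $\min\{X,Y\}\le X^{3/5}Y^{2/5}$ and $kh\le n$, these statements give the remaining entries of Table 1.

**Corollary 4.4.** *The optimal value of a layered instance can be estimated in polynomial time within a factor $O(k^{1/3}\log^{4/3}n)$, and within a factor $O(n^{1/5}\log n)$.*

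The two proofs share a setup. Fix a solution $x$, let $x_e=\sum_{P\ni e}x_P$, and delete the arcs with $x_e=0$. For each $t$, the values $(x_e)_{e\in E_t}$ form a doubly stochastic matrix. By Birkhoff's theorem, there is a random perfect matching $M_t\subseteq E_t$ with $\Pr[e\in M_t]=x_e$.

If $R=0$, every remaining routing has value $0$. Otherwise, scale the costs so that $R=1$. Then $w_e\le1$ for every arc, and $\sum_ex_ew_e\le k$.

For a parameter $\theta\in(0,1)$, let $f_e=1+\theta w_e$. The *weight* of a path is $\prod_{e\in P}f_e$. Let $Z$ be the total weight of the paths of a routing. Since $1+z\ge2^z$ on $[0,1]$,
$$\text{value of the routing}\ \le\ \theta^{-1}\log_2Z.\tag{1}$$

The bound on the cost of each fractional path enters through the following inequality.

**Lemma 4.5.** *Let $\psi\ge0$ be a function on the nodes, let $t_0\le t_1$, and let $F=E_{t_0+1}\cup\dots\cup E_{t_1}$. Then*
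$$\sum_{uv\in F}x_{uv}w_{uv}\,\psi(u)\ \le\ \sum_{v\in V_{t_0}}\psi(v)+\sum_{uv\in F}x_{uv}\,|\psi(v)-\psi(u)|.$$

**Proof.** Let $P$ be a path in the support of $x$. Since $w(P)\le1$, the sum $\sum_{uv\in P\cap F}w_{uv}\psi(u)$ is at most the maximum of $\psi$ on $P$ between layers $t_0$ and $t_1$. This maximum is at most the value of $\psi$ at the node of $P$ in $V_{t_0}$, plus the total variation of $\psi$ along $P\cap F$. Multiply by $x_P$ and sum over $P$. ∎

### 4.1 An $O(\sqrt{h\log k})$-approximation

**Proof of Theorem 4.2.** If $h\le\log_2k$, any routing has value at most $h\le\sqrt{h\log_2k}$. Otherwise, let $q=\lceil\sqrt{h/\log_2k}\,\rceil$ and $\theta=1/(12q)$. Choose the matchings $M_t$ independently.

Let $a(v)$ be the expected weight of the partial path ending at $v$. Then $a=1$ on $V_0$, and $a(v)=\sum_ux_{uv}f_{uv}a(u)$ elsewhere. Put $\Phi_t=\sum_{v\in V_t}a(v)^2$. We claim that $\Phi$ grows by a factor of at most $3$ over any $q^2$ consecutive steps.

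Let these steps start from layer $t_0$, and let $t_1\in[t_0,t_0+q^2]$ maximize $\Phi_{t_1}$. With $F$ as in Lemma 4.5, define
$$B=\theta\sum_{uv\in F}x_{uv}w_{uv}a(u)^2,\qquad G=\sum_{uv\in F}x_{uv}\bigl(f_{uv}a(u)-a(v)\bigr)^2 .$$
Since $a(v)$ is the mean of $f_{uv}a(u)$, step $t$ contributes $\sum_{uv\in E_t}x_{uv}f_{uv}^2a(u)^2-\Phi_t$ to $G$. Using $f_e^2\le1+3\theta w_e$ and summing over the steps, we get
$$\Phi_{t_1}+G\le\Phi_{t_0}+3B.\tag{2}$$

Every arc $uv$ satisfies
$$|a(v)^2-a(u)^2|\le|a(v)-f_{uv}a(u)|\cdot\bigl(a(v)+2a(u)\bigr)+3\theta w_{uv}a(u)^2 .$$
Also, $\sum_{uv\in F}x_{uv}(a(v)+2a(u))^2\le9q^2\Phi_{t_1}$. Apply Lemma 4.5 with $\psi=a^2$, then Cauchy–Schwarz, and then (2):
$$B\le\theta\Phi_{t_0}+3\theta q\sqrt{G\,\Phi_{t_1}}+3\theta B\le\frac{\Phi_{t_0}}{12}+\frac{\Phi_{t_0}+3B}{8}+\frac B4 .$$
So $B\le\frac59\Phi_{t_0}$, and (2) proves the claim.

It follows that $\mathbb E Z\le\sqrt{k\Phi_h}\le k\cdot2^{\lceil h/q^2\rceil}$. We find a routing with $Z$ at most this bound by conditional expectations. Once $M_1,\dots,M_{t-1}$ are fixed, the conditional expectation of $Z$ is a linear function of $M_t$ with computable coefficients, so we can minimize it by a matching computation. By (1), the routing has value at most
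$$12q\bigl(\log_2k+\lceil h/q^2\rceil\bigr)=O(\sqrt{h\log k}).\qquad∎$$

### 4.2 An integrality gap of $\tilde O(k^{1/3})$

Let $\gamma$ be the standard Gaussian measure conditioned on the orthant $\mathbb R^k_+$. All convex sets below are closed subsets of $\mathbb R^k_+$ with nonempty interior. For such a set $K$, let $\gamma_K$ be $\gamma$ conditioned on $K$. Let $\mathrm{bar}(K)$ be the mean of $\gamma_K$, and let $\Psi(K)=-\ln\gamma(K)$. Norms are Euclidean, and $\mathrm{KL}$ denotes relative entropy.

We use the logarithmic Sobolev inequality for a Gaussian conditioned on a convex set, together with its standard consequence by Herbst's argument.

**Fact 4.6** ([BE85]; see [BL00] for convex domains). *Let $K$ be convex.*

1. *If a probability measure $\pi$ has a smooth positive density $\rho$ with respect to $\gamma_K$, then $\mathrm{KL}(\pi\|\gamma_K)\le\frac12\mathbb E_\pi\|\nabla\ln\rho\|^2$.*
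2. *If $X\sim\gamma_K$, then $\mathbb E\,e^{\langle z,X-\mathrm{bar}(K)\rangle}\le e^{\|z\|^2/2}$ for all $z$. In particular, each coordinate of $X$ has variance at most $1$.*

Combine part 2 with the entropy inequality $\mathbb E_\pi g\le\mathrm{KL}(\pi\|\gamma_K)+\ln\mathbb E_{\gamma_K}e^g$, taking $z=\mathrm{mean}(\pi)-\mathrm{bar}(K)$. This shows that every probability measure $\pi$ of finite relative entropy satisfies
$$\|\mathrm{mean}(\pi)-\mathrm{bar}(K)\|\le\sqrt{2\,\mathrm{KL}(\pi\|\gamma_K)}.\tag{3}$$

Put $\delta=1/(h+1)$ and $L=\sqrt{2\ln(h+1)}\ge1$. For nested sets, the square root in (3) can essentially be removed. This is the source of the linear progress.

**Lemma 4.7.** *Let $K'\subseteq K$ be convex, and let $g=\Psi(K')-\Psi(K)$. Then $\|\mathrm{bar}(K')-\mathrm{bar}(K)\|$ is at most $\sqrt{2g}$, and also at most $3L(g+\delta)$.*

**Proof.** The first bound is (3), since $\mathrm{KL}(\gamma_{K'}\|\gamma_K)=g$. It implies the second bound unless $0<g<1$.

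In that case, let $p=\gamma_K(K\setminus K')=1-e^{-g}\le g$. Let $\pi$ be $\gamma_K$ conditioned on $K\setminus K'$, so that $\mathrm{KL}(\pi\|\gamma_K)=\ln(1/p)$. We have
$$(1-p)\bigl(\mathrm{bar}(K')-\mathrm{bar}(K)\bigr)=-p\bigl(\mathrm{mean}(\pi)-\mathrm{bar}(K)\bigr).$$
By (3), the distance is at most $e\cdot p\sqrt{2\ln(1/p)}$. If $p\ge\delta$, this is at most $eLp$. If $p<\delta$, it is at most $eL\delta$, because $p\sqrt{\ln(1/p)}$ is increasing on $(0,1/2]$. ∎

The next lemma bounds the effect of paying for one step.

**Lemma 4.8.** *Let $K$ be convex with barycenter $a$. Let $H$ be the diagonal matrix with entries $f_u=1+\varepsilon_u$, where $\varepsilon_u\in[0,1]$, and put $B=\sum_u\varepsilon_u(a_u^2+1)$. Then*
$$\Psi(HK)\le\Psi(K)+\tfrac32B\qquad\text{and}\qquad\|\mathrm{bar}(HK)-a\|\le3B .$$

**Proof.** Let $X\sim\gamma_K$, so that $\mathbb E X_u^2\le a_u^2+1$. Let $\pi$ be the law of $HX$. For $y\in HK$,
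$$\ln\frac{d\pi}{d\gamma}(y)=\Psi(K)+\sum_u\Bigl(\tfrac12(1-f_u^{-2})\,y_u^2-\ln f_u\Bigr).$$
Since $\pi$ is supported on $HK$,
$$\Psi(HK)\le\mathrm{KL}(\pi\|\gamma)\le\Psi(K)+\tfrac12\sum_u(f_u^2-1)\,\mathbb E X_u^2\le\Psi(K)+\tfrac32B .$$

At $y=HX$, the gradient of the log-density has coordinates $(f_u-1/f_u)X_u$, and $f_u-1/f_u\le2\varepsilon_u$. Fact 4.6(1) therefore gives
$$\mathrm{KL}(\pi\|\gamma_{HK})\le2\sum_u\varepsilon_u^2(a_u^2+1)\le2B^2 .$$
By (3), $\|\mathrm{bar}(HK)-Ha\|\le2B$. Finally, $\|Ha-a\|\le\sum_u\varepsilon_ua_u\le B$. ∎

**Proof of Theorem 4.3.** Set
$$\theta=\frac1{60\,(kL^2)^{1/3}} .$$
Some routing has total cost at most $\sum_ex_ew_e\le k$. This suffices if $k<1/\theta$, so assume that $\theta k\ge1$.

*The convex sets.* Each choice of matchings for steps $1,\dots,t$ defines a point of $\mathbb R^{V_t}$, whose coordinate $v$ is $\theta$ times the weight of the partial path ending at $v$. Let $K_t$ be the convex hull of these points plus the orthant $\mathbb R_+^{V_t}$. In particular, $K_0=\theta\mathbf 1+\mathbb R_+^{V_0}$.

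A perfect matching $M\subseteq E_t$ acts linearly: for each $uv\in M$, it multiplies coordinate $u$ by $f_{uv}$ and moves it to position $v$. By construction, $MK_{t-1}\subseteq K_t$.

Write $\Psi_t=\Psi(K_t)$. For $v\in V_t$, let $a(v)$ be coordinate $v$ of $\mathrm{bar}(K_t)$, and let $\psi(v)=\max\{a(v)-1,0\}^2$. The barycenter of the orthant has coordinates $\sqrt{2/\pi}<0.8$. So the first bound of Lemma 4.7 gives the first inequality below, and the second is elementary:
$$\sum_{v\in V_t}\psi(v)\le2\Psi_t,\qquad a(v)^2+1\le2\psi(v)+3.\tag{4}$$
Under $\gamma$, the coordinates are independent, and each exceeds $\theta$ with probability at least $1-0.8\theta\ge e^{-\theta}$. Hence $\Psi_0\le\theta k$. On $V_0$ we also have $a\le0.8/(1-0.8\theta)<1$, so $\psi=0$ there.

*One step.* For a perfect matching $M\subseteq E_t$, define its loss, gain and displacement by
$$
\begin{aligned}
B(M)&=\theta\sum_{uv\in M}w_{uv}\bigl(a(u)^2+1\bigr),\\
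G(M)&=\Psi(MK_{t-1})-\Psi_t\ \ge0,\\
\Delta(M)&=\Bigl(\sum_{uv\in M}\bigl(a(v)-a(u)\bigr)^2\Bigr)^{1/2}.
\end{aligned}
$$
The measure $\gamma$ is invariant under permutations of the coordinates. Applying Lemma 4.8 to $K_{t-1}$, and Lemma 4.7 to $MK_{t-1}\subseteq K_t$, we obtain
$$\Psi_t+G(M)\le\Psi_{t-1}+\tfrac32B(M),\tag{5}$$
$$\Delta(M)\le3L\bigl(G(M)+\delta\bigr)+3B(M).\tag{6}$$

*The measure stays large.* We claim that $\Psi_t\le12\theta k$ for all $t$. Suppose that this first fails at $t=\tau\ge1$. By (4), every perfect matching $M\subseteq E_\tau$ has $B(M)\le\theta(48\theta k+3k)$. Since $\theta\le1/60$, inequality (5) gives $\Psi_\tau\le18\theta k$. So $\sum_{v\in V_t}\psi(v)\le36\theta k$ for all $t\le\tau$.

By Cauchy–Schwarz, every perfect matching $M$ in steps $1,\dots,\tau$ then satisfies
$$\sum_{uv\in M}|\psi(v)-\psi(u)|\le\sum_{uv\in M}|a(v)-a(u)|\Bigl(\sqrt{\psi(v)}+\sqrt{\psi(u)}\Bigr)\le12\sqrt{\theta k}\;\Delta(M).\tag{7}$$

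Let $B$, $G$ and $\Delta$ be the sums over $t\le\tau$ of $\mathbb E B(M_t)$, $\mathbb E G(M_t)$ and $\mathbb E\Delta(M_t)$. Summing (5) gives
$$11\theta k+G<\tfrac32B .$$
In particular, $B>7\theta k$ and $G+1\le\frac32B$. Summing (6), and using $\tau\delta\le1$, gives
$$\Delta\le3L(G+1)+3B\le7.5\,LB .$$
Now apply (4), the bound $\sum_ex_ew_e\le k$, Lemma 4.5 with $t_0=0$ and $t_1=\tau$, and (7):
$$B\le3\theta k+24\,\theta\sqrt{\theta k}\;\Delta\le3\theta k+180\,\theta^{3/2}k^{1/2}L\cdot B\le3\theta k+\tfrac12B .$$
The last step uses $180/60^{3/2}<1/2$. Hence $B\le6\theta k$, a contradiction. This proves the claim.

*Extracting a routing.* By (4) and the claim,
$$\sum_{v\in V_h}a(v)\le k+\sqrt{k\cdot24\theta k}\le2k .$$
The barycenter lies in $K_h$, and the sum of the coordinates is minimized over $K_h$ at one of the defining points. So some routing has $\theta Z\le2k$, and hence $Z\le2k^2$. By (1), its value is at most $60(kL^2)^{1/3}\log_2(2k^2)$. ∎

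## 5 Extensions

**Extra vehicles.** The rounding in [FS14] shows that $(1+\varepsilon)k$ vehicles suffice to reach a regret within a $\mathrm{poly}(1/\varepsilon)$ factor of the optimum for $k$ vehicles. The next theorem shows that a polynomial factor is needed when $\varepsilon=k^{-\delta}$.

**Theorem 5.1.** *Fix $\delta\in(0,1)$ and $\epsilon>0$. Unless NP = ZPP, no polynomial-time algorithm covers all clients by at most $k+k^{1-\delta}$ rooted paths of regret at most $k^{\delta/3-\epsilon}$ times the optimum for $k$ vehicles. The same holds with $k^{\delta/11-\epsilon}$ unless P = NP.*

**Proof.** Take a layered instance with $k_0$ nodes per layer from the proof of Theorem 3.1. Apply Lemma 2.1 with $s+1=\lceil2^{1/\delta}k_0^{1/\delta-1}\rceil$. The resulting fleet has size $k=(s+1)k_0=\Theta(k_0^{1/\delta})$, and $k^{1-\delta}\le(s+1)/2\le s$.

By Lemma 2.1, the maximum regret of the algorithm's output is at least $\mathrm{OPT}$. It therefore estimates $\mathrm{OPT}$ within $O(k_0^{1/3-\epsilon/\delta})$ in the first case, and within $O(k_0^{1/11-\epsilon/\delta})$ in the second. This contradicts Theorem 3.1. ∎

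**Asymmetric path covers.** The quantities $c_{ru}+c_{uv}-c_{rv}$ form an asymmetric metric in which the length of a rooted path equals its regret [FS14]. So Theorems 3.1 and 5.1 also apply to covering an asymmetric metric by $k$ rooted paths while minimizing the length of the longest path.

## 6 Solving the configuration LP

**Proof of Lemma 4.1.** We can test whether $\mathrm{OPT}=0$ by looking for a zero-cost perfect matching in every step. So assume that $\mathrm{OPT}\ge1$.

For an integer $R\ge1$, let $w'_e=\lfloor hw_e/R\rfloor$. Consider the version of the LP whose variables are the full paths with $w'(P)\le h$. It is feasible whenever $R\ge\mathrm{OPT}$, and each of its paths has $w(P)\le2R$.

This LP has a formulation of polynomial size. Use nodes $(v,i)$ for $0\le i\le h$, with an arc from $(u,i)$ to $(v,i+w'_{uv})$ whenever $uv$ is an arc and $i+w'_{uv}\le h$. We ask for a flow from the nodes $(v,0)$ with $v\in V_0$ to the last layer, such that the copies of each original node carry one unit in total. A path decomposition of this flow gives $x$.

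Binary search on $[1,\sum_ew_e]$ finds an integer $\hat R$ at which this LP is feasible, and such that either $\hat R=1$ or the LP is infeasible at $\hat R-1$. In both cases $\hat R\le\mathrm{OPT}$. ∎
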